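# Homogenization and correctors for a Dirichlet semilinear elliptic problem with a strong singularity at $u=0$ in arbitrarily perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit as $\varepsilon\to0$ of the problem
$$u^\varepsilon\ge0,\qquad -\operatorname{div}A^\varepsilon(x)Du^\varepsilon=F(x,u^\varepsilon)\ \text{ in }\Omega^\varepsilon,\qquad u^\varepsilon=0\ \text{ on }\partial\Omega^\varepsilon,$$
where $F\ge0$ has an arbitrary singularity at $s=0$. Giachetti, Martínez-Aparicio and Murat found the limit for a fixed matrix and for holes of Cioranescu–Murat type, and left the corrector problem open.

We remove every assumption on the holes, let the matrices vary, and allow $L^1$ data. We then solve the corrector problem: an exact formula for the energy of the remainder determines the functions $\Psi$ for which $\Psi(u^\varepsilon)$ is approximated in $H^1_0$ by $\Psi$ of a linear corrector. For a singularity $s^{-\gamma}$, the usual $H^1_0$ corrector can fail for every $\gamma>1$. For periodic balls of critical size it holds exactly when $\gamma<3$.

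**Contents.** 1. Introduction. 2. Assumptions and notation. 3. Definition of a solution. 4. Statement of the homogenization and corrector results. 5. Definition of the function $\omega^\varepsilon$. 6. A priori estimates. 7. Proof of the Homogenization Theorem. 8. Proof of the Corrector Theorem. 9. Proof of the Explicit Corrector Theorem. 10. Proof of the sharp exponents.

## 1. Introduction

Let $\Omega^\varepsilon$ be open subsets of a bounded open set $\Omega\subset\mathbb R^N$, $N\ge2$. We consider
$$\begin{cases}u^\varepsilon\ge0&\text{in }\Omega^\varepsilon,\\ -\operatorname{div}A^\varepsilon(x)Du^\varepsilon=F(x,u^\varepsilon)&\text{in }\Omega^\varepsilon,\\ u^\varepsilon=0&\text{on }\partial\Omega^\varepsilon.\end{cases}\tag{1.1}$$
The matrices are uniformly bounded and coercive. The function $F(x,s)$ is nonnegative, need not be monotone, and may blow up at any rate as $s\to0$. Examples are $h(x)s^{-\gamma}$ and $h(x)e^{1/s}(2+\sin\frac1s)$.

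In [GMM3], D. Giachetti, P. J. Martínez-Aparicio and F. Murat treat the case where $A^\varepsilon=A$, where $F\le h(x)/\Gamma(s)$ with $h\in L^{2N/(N+2)}$, and where the holes admit the test functions $w^\varepsilon$ of D. Cioranescu and F. Murat [CM]. They prove that a subsequence of $u^\varepsilon$ converges weakly to a solution of
$$u^0\ge0,\qquad-\operatorname{div}ADu^0+\mu u^0=F(x,u^0)\ \text{ in }\Omega,\qquad u^0=0\ \text{ on }\partial\Omega.\tag{1.2}$$
They state the corrector result as an open problem. In [GMM1] they had obtained it for mild singularities ($\gamma\le1$), symmetric $A$ and bounded $u^0$.

We prove the following results.

* The homogenization theorem holds for every sequence of open sets and of matrices, with $L^1$ bounds on $F$ away from $s=0$ (Theorem 4.1). The limit measure may be infinite.
* In the same generality, there is a corrector, and a necessary and sufficient condition for the convergence of the remainder in $H^1_0$ (Theorem 4.2).
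* Under exactly the assumptions of [GMM3], the truncations of $u^\varepsilon$ are approximated strongly by those of $\omega^\varepsilon u^0$, where $\omega^\varepsilon=w^\varepsilon$ if $A$ is symmetric (Theorem 4.3). Neither the symmetry of $A$ nor the boundedness of $u^0$ is needed.
* For $F\le C(1+s^{-\gamma})$ and $p\ge1$, the corrector holds for $(u^\varepsilon)^p$ in $H^1_0$ when $p>\frac{\gamma+1}2$ for arbitrary holes, when $p\ge\frac{\gamma+1}2$ for the holes of [GMM3], and when $p>\frac{\gamma+1}4$ for the periodic model. All three ranges are optimal (Theorem 4.4).

The method rests on one observation. The part of the source located in $\{u^\varepsilon\le\delta\}$ may have infinite mass and infinite energy, but its potential is at most $\delta$. A logarithmic estimate then makes this potential small in energy on $\{u^\varepsilon>k\}$. The remaining part of the source converges strongly and falls under the linear theory.

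Several ingredients are borrowed. The linear theory is that of G. Dal Maso and F. Murat [DM]. Solutions by duality go back to G. Stampacchia [S], and T. Klimsiak [K] treats singular equations through potentials. Lemma 6.1 is a form of the classical domination principle, and Lemma 6.2 is the Picone–Moser estimate [M]. The splitting at the level $\delta$ and the weighted estimates of $DT_k(u)$ come from [GMM1], [GMM2]; see [CaM] for sources which change sign. A comparison with a linear problem is used in [DMR] for periodic holes with a Robin condition. Varying matrices in a fixed domain are treated in [BC] and, for $\gamma\le1$, in [H]. For a fixed domain, the power $u^{(\gamma+1)/2}$ appears in [BO], the threshold $\gamma=3$ in [LM], and a criterion like the one of Section 10 in [SZ].

Sections 2 and 3 fix the setting, and Section 4 states the results. Sections 5 and 6 prepare the proofs, which occupy Sections 7 to 10.

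## 2. Assumptions and notation

### 2.1. Notation

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|=\|\cdot\|_2$. We set $r=2N/(N+2)$ if $N\ge3$, and fix any $r>1$ if $N=2$. We use the convention $0\cdot\infty=0$. For $s\ge0$,
$$T_k(s)=\min(s,k),\quad G_k(s)=s-T_k(s),\quad S_{k,n}=T_n-T_k,\quad Z_\delta(s)=\min\{1,(2-s/\delta)^+\},$$
and $T_k$ is extended as an odd function.

Functions defined on an open set $U\subset\Omega$ are extended by zero. Sobolev functions are identified with their quasi-continuous representatives. We freely use the Lipschitz chain rule, the fact that $Dy=0$ a.e. on level sets of $y$, and the fact that $y\in H^1(\Omega)$ and $|y|\le z\in H^1_0(U)$ imply $y\in H^1_0(U)$.

Let $\mathcal L$ be the set of locally Lipschitz functions $\Psi$ on $[0,\infty[$ with $\Psi(0)=0$. To $\Psi\in\mathcal L$ we always associate
$$\psi=\Psi',\qquad\Phi(s)=\int_0^s\psi(t)^2\,dt,$$
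with the same indices as $\Psi$. We write $\Psi\in\mathcal L_c$ when $\psi\in C_c^\infty(]0,\infty[)$.

### 2.2. The matrices and the function $F$

All matrices are measurable and satisfy, for fixed $0<\alpha\le\beta$,
$$A\ge\alpha I,\qquad A^{-1}\ge\beta^{-1}I\quad\text{a.e. in }\Omega.\tag{2.1}$$
In particular $|A|\le\beta$. The function $F:\Omega\times[0,\infty[\to[0,\infty]$ is measurable in $x$, continuous in $s$, and
$$\forall k>0\ \ \exists h_k\in L^1(\Omega):\qquad F(x,s)\le h_k(x)\quad\text{for a.e. }x\text{ and all }s\ge k.\tag{2.2}$$
In [GMM3] one has $h_k=h/\Gamma(k)$, with $h\in L^r(\Omega)$, $\Gamma\in C^1([0,\infty[)$, $\Gamma(0)=0$ and $\Gamma'>0$ on $]0,\infty[$.

### 2.3. The perforated domains

Let $U\subset\Omega$ be open, and let $\mu$ be a nonnegative, possibly infinite, Borel measure vanishing on sets of zero capacity. Set
$$X=H^1_0(U)\cap L^2(\Omega;d\mu),\qquad\|y\|_X^2=\|Dy\|^2+\int y^2d\mu.$$
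For $g\in L^\infty(\Omega)$, let $Rg\in X$ be the solution $y$ of
$$\int ADy\cdot Dz+\int yz\,d\mu=\int gz\qquad\forall z\in X.\tag{2.3}$$
The operator $R^*$ associated with ${}^tA$ is the adjoint of $R$. Both preserve positivity and, by the truncation method of [S], satisfy
$$\|DRg\|+\|Rg\|_\infty\le C(\alpha,q,\Omega)\|g\|_q\qquad(q>N/2).\tag{2.4}$$
We denote by $R^\varepsilon$ the operator associated with $(A^\varepsilon,\Omega^\varepsilon,0)$.

**Theorem 2.1** ([DM]). *For arbitrary open sets $\Omega^\varepsilon\subset\Omega$ and matrices $A^\varepsilon$ satisfying (2.1), there are a subsequence, a matrix $A^0$ satisfying (2.1) (the $H$-limit of $A^\varepsilon$) and a measure $\mu^0$ as above, such that the operator $R^0$ associated with $(A^0,\Omega,\mu^0)$ satisfies*
$$R^\varepsilon g\rightharpoonup R^0g\quad\text{in }H^1_0(\Omega)\qquad\forall g\in L^\infty(\Omega).\tag{2.5}$$

We assume (2.5) from now on; by Theorem 2.1 this is no restriction. By duality, (2.5) also holds for the adjoints.

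**The strange term framework.** This name refers to the setting of [GMM3, Subsection 2.3]. There $A^\varepsilon=A$, and there exist $w^\varepsilon\in H^1(\Omega)$ and $\mu^\varepsilon,\mu\in H^{-1}(\Omega)$ such that
$$0\le w^\varepsilon\le1,\quad w^\varepsilon\rightharpoonup1\text{ in }H^1(\Omega),\quad w^\varepsilon\varphi\in H^1_0(\Omega^\varepsilon)\ \ \forall\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega),\tag{2.6}$$
$$\mu^\varepsilon\ge0,\quad\mu^\varepsilon\to\mu\text{ in }H^{-1}(\Omega),\quad\int{}^tADw^\varepsilon\cdot Dz=\langle\mu^\varepsilon,z\rangle\ \ \forall z\in H^1_0(\Omega^\varepsilon).\tag{2.7}$$
Then $\mu$ is a bounded nonnegative measure, $\langle\mu,z\rangle=\int z\,d\mu$ on $H^1_0(\Omega)$, and (2.5) holds with $A^0=A$ and $\mu^0=\mu$ (see [CM], [GMM3]).

**The model example.** Here $A=I$, and the holes are the closed balls centred at the points $x_i\in2\varepsilon\mathbb Z^N$ with radius $r^\varepsilon=C_0\varepsilon^{N/(N-2)}$, or $r^\varepsilon=e^{-C_0/\varepsilon^2}$ if $N=2$. The function $w^\varepsilon$ is $0$ on the holes, harmonic in the annuli $r^\varepsilon<|x-x_i|<\varepsilon$, and $1$ elsewhere. Then (2.6) and (2.7) hold with a constant $\mu>0$ [CM].

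## 3. Definition of a solution

Let $R$ be as in Subsection 2.3. For a measurable $f:\Omega\to[0,\infty]$, define $Rf$ as the increasing limit of $R(T_mf)$. By monotone convergence, $Rf$ is characterized by
$$\int g\,Rf=\int f\,R^*g\qquad\forall g\in L^\infty(\Omega),\ g\ge0.\tag{3.1}$$
Thus $R$ is additive and monotone, $Rf$ depends only on $f|_U$, and $\|Rf\|_1\le C\|f\|_1$.

**Definition 3.1.** A solution of the singular problem associated with $(A,U,\mu)$ is a measurable function $u:\Omega\to[0,\infty[$ such that $u=R(F(\cdot,u))$.

**Theorem 3.2 (Existence and uniqueness).** *Under (2.1) and (2.2) a solution exists. It is unique if $F$ is nonincreasing in $s$.*

We now compare Definition 3.1 with the one of [GMM2], [GMM3]. Let $\mathcal V(U)$ consist of the $v\in H^1_0(U)\cap L^\infty$ for which $-\operatorname{div}{}^tADv$ is a finite sum $\sum_i\hat\varphi_i(-\operatorname{div}\hat g_i)+\hat f$, with $\hat\varphi_i\in H^1_0(U)\cap L^\infty$, $\hat g_i\in(L^2)^N$ and $\hat f\in L^1$. In those papers a solution is a nonnegative $u\in L^2\cap H^1_{\rm loc}(U)$ such that $G_k(u)$ and $\varphi T_k(u)$ belong to $H^1_0(U)$ for all $k>0$ and $\varphi\in H^1_0(U)\cap L^\infty$, and such that
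$$\int{}^tADv\cdot DG_k(u)+\sum_i\int\hat g_i\cdot D(\hat\varphi_iT_k(u))+\int\hat fT_k(u)+\int uv\,d\mu=\int F(x,u)v<\infty\tag{3.2}$$
for all $k>0$ and all nonnegative $v\in\mathcal V(U)$.

**Proposition 3.3.** *Assume that every $h_k$ belongs to $L^r$ and that $\mu$ is a bounded measure in $H^{-1}(\Omega)$. Then every solution in the sense of Definition 3.1 is a solution in the sense of (3.2). If $\mu=0$, the two notions coincide.*

Both results are proved in Section 7.

## 4. Statement of the homogenization and corrector results

We assume (2.1), (2.2) and (2.5). For each $\varepsilon$, let $u^\varepsilon$ be any solution of (1.1) in the sense of Definition 3.1.

**Theorem 4.1 (Homogenization).** *A subsequence of $u^\varepsilon$ converges in $L^1(\Omega)$ and a.e. to a solution $u^0$ of the problem associated with $(A^0,\Omega,\mu^0)$. For $0<k<n$,*
$$S_{k,n}(u^\varepsilon)\rightharpoonup S_{k,n}(u^0),\qquad\varphi^\varepsilon T_n(u^\varepsilon)\rightharpoonup\varphi T_n(u^0)\qquad\text{in }H^1_0(\Omega),\tag{4.1}$$
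*whenever $\varphi^\varepsilon\in H^1_0(\Omega^\varepsilon)\cap L^\infty$ and $\varphi^\varepsilon\rightharpoonup\varphi$ in $H^1_0(\Omega)$. If $h_k\in L^r$, then $G_k(u^\varepsilon)\rightharpoonup G_k(u^0)$ in $H^1_0(\Omega)$ and $u^\varepsilon\to u^0$ in $L^2(\Omega)$.*

By Proposition 3.3 this contains [GMM3, Theorem 5.1]. If $F$ is nonincreasing in $s$, the whole sequence converges in $L^1(\Omega)$.

We now fix the subsequence. For $\varepsilon\ge0$, set
$$f^\varepsilon=F(\cdot,u^\varepsilon),\qquad y_m^\varepsilon=R^\varepsilon(T_mf^0),\qquad E^\varepsilon(\Psi)=\int_\Omega f^\varepsilon\,\Phi(u^\varepsilon).\tag{4.2}$$
The corrector $y_m^\varepsilon$ solves a linear problem whose source is bounded and independent of $\varepsilon$. Moreover $y_m^0\uparrow u^0$.

We write $\|y\|_\varepsilon^2=\int A^\varepsilon Dy\cdot Dy$, with $\|y\|_\varepsilon=\infty$ if $y\notin H^1_0(\Omega)$. We call $\Psi\in\mathcal L$ *admissible* if $E^\varepsilon(\Psi)\to E^0(\Psi)<\infty$. Fatou's lemma always gives $E^0(\Psi)\le\liminf E^\varepsilon(\Psi)$.

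**Theorem 4.2 (Corrector).**

*(i) For every $\Psi\in\mathcal L$ with $E^0(\Psi)<\infty$,*
$$\lim_{m\to\infty}\limsup_{\varepsilon\to0}\|\Psi(u^\varepsilon)-\Psi(y_m^\varepsilon)\|_\varepsilon^2=\limsup_{\varepsilon\to0}E^\varepsilon(\Psi)-E^0(\Psi).\tag{4.3}$$
*In particular, the left-hand side vanishes if and only if $\Psi$ is admissible.*

*(ii) The function $S_{k,n}$ is always admissible, and $G_k$ is admissible if $h_k\in L^r$. So is any $\Psi$ such that $f^\varepsilon\Phi(u^\varepsilon)\le h$ for a fixed $h\in L^1$ and*
$$\lim_{s\to0}F(x,s)\Phi(s)=0\quad\text{for a.e. }x\in\{u^0=0\}.$$
*The last condition is automatic in the strange term framework.*

*(iii) If $\varphi^\varepsilon$ is bounded in $H^1_0(\Omega^\varepsilon)\cap L^\infty$, then $\lim_m\limsup_\varepsilon\|\varphi^\varepsilon D(T_n(u^\varepsilon)-T_n(y_m^\varepsilon))\|=0$ for every $n$.*

*(iv) If every $h_k$ belongs to $L^q$ for some $q>N/2$, then $\lim_m\limsup_\varepsilon\|u^\varepsilon-y_m^\varepsilon\|_\infty=0$.*

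In the strange term framework the corrector is explicit. It uses a function $\omega^\varepsilon$, defined in Section 5, which depends only on $A$ and on the holes. For symmetric $A$ one takes $\omega^\varepsilon=w^\varepsilon$.

**Theorem 4.3 (Explicit corrector).** *Assume the strange term framework, and that every $h_k$ belongs to $L^r$. Then, for $0<k<n$ and $\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega)$,*
$$S_{k,n}(u^\varepsilon)-S_{k,n}(\omega^\varepsilon u^0)\to0\quad\text{strongly in }H^1_0(\Omega),\tag{4.4}$$
$$\varphi w^\varepsilon\big(T_n(u^\varepsilon)-T_n(\omega^\varepsilon u^0)\big)\to0\quad\text{strongly in }H^1_0(\Omega),\tag{4.5}$$
*and $\lim_n\limsup_\varepsilon\|DG_n(u^\varepsilon)\|=0$. If moreover $u^0$ is bounded, then for every $\Psi\in\mathcal L$ with $E^0(\Psi)<\infty$,*
$$\limsup_{\varepsilon\to0}\|\Psi(u^\varepsilon)-\Psi(\omega^\varepsilon u^0)\|_\varepsilon^2=\limsup_{\varepsilon\to0}E^\varepsilon(\Psi)-E^0(\Psi).\tag{4.6}$$

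Under the assumptions of [GMM3], Theorem 4.2 (ii) shows that the right-hand side of (4.6) vanishes for $\Psi=G_k$ and for $\Psi(s)=\int_0^s\sqrt{\Gamma'}$.

**Theorem 4.4 (Sharp exponents).** *Assume $F(x,s)\le C(1+s^{-\gamma})$ with $\gamma>0$, and let $p\ge1$. Then $u^\varepsilon$ is uniformly bounded, and $\Psi(s)=s^p$ is admissible in each of the following cases:*

*(a) $p>\frac{\gamma+1}2$, for arbitrary holes and matrices;*

*(b) $p\ge\frac{\gamma+1}2$, in the strange term framework;*

*(c) $p>\frac{\gamma+1}4$, in the model example with $\Omega$ Lipschitz.*

*In cases (b) and (c), $(u^\varepsilon)^p-(\omega^\varepsilon u^0)^p\to0$ strongly in $H^1_0(\Omega)$.*

*These ranges are optimal. Let $A^\varepsilon=I$ and $F=\chi_B(x)s^{-\gamma}$, where $B\Subset\Omega$ is a ball. Then:*

*(a′) there are holes for which $u^0=0$ but $\|D(u^\varepsilon)^p\|\not\to0$ when $p=\frac{\gamma+1}2$;*

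*(b′) there are holes in the strange term framework, made of finitely many disjoint balls, for which $\|(u^\varepsilon)^p\|_\varepsilon\to\infty$ whenever $p<\frac{\gamma+1}2$;*

*(c′) in the model example, $(u^\varepsilon)^p\notin H^1_0(\Omega)$ for small $\varepsilon$ whenever $p\le\frac{\gamma+1}4$.*

*In (b′) and (c′), the corrector $(w^\varepsilon u^0)^p$ is bounded in $H^1_0(\Omega)$.*

Take $p=1$. The convergence $u^\varepsilon-w^\varepsilon u^0\to0$ in $H^1_0(\Omega)$, proved in [GMM1] for $\gamma\le1$, does not extend to any $\gamma>1$ under the assumptions of [GMM3]. In the model example it extends to $\gamma<3$ and no further.

## 5. Definition of the function $\omega^\varepsilon$

Assumption (2.7) concerns ${}^tA$, whereas a corrector must be adapted to $A$.

**Proposition 5.1.** *In the strange term framework there are $\omega^\varepsilon$ satisfying (2.6) and $\nu^\varepsilon\in H^{-1}(\Omega)$ such that*
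$$\nu^\varepsilon\ge0,\quad\nu^\varepsilon\to\mu\text{ in }H^{-1}(\Omega),\quad\int AD\omega^\varepsilon\cdot Dz=\langle\nu^\varepsilon,z\rangle\ \ \forall z\in H^1_0(\Omega^\varepsilon).\tag{5.1}$$
*Any such pair satisfies, for $t>0$ and $\varphi\in H^1_0(\Omega)$ with $0\le\varphi\le1$,*
$$\int_{\{\omega^\varepsilon\le t\}}\varphi^2|D\omega^\varepsilon|^2\le Ct\big(\langle\nu^\varepsilon,\varphi\rangle+\|D\varphi\|^2\big).\tag{5.2}$$

*Proof.* **First step.** Let $\hat w^\varepsilon=w^\varepsilon+\xi^\varepsilon$, with $\xi^\varepsilon\in H^1_0(\Omega^\varepsilon)$, solve
$$\int AD\hat w^\varepsilon\cdot Dz=\langle\mu,z\rangle\qquad\forall z\in H^1_0(\Omega^\varepsilon).$$
The sequence $\xi^\varepsilon$ is bounded in $H^1_0(\Omega)$; let $\xi$ be a weak cluster point. For $\phi\in\mathcal D(\Omega)$, take $z=w^\varepsilon\phi$ here and $z=\hat w^\varepsilon\phi$ in (2.7). This gives
$$\int w^\varepsilon AD\hat w^\varepsilon\cdot D\phi+\langle\mu^\varepsilon,\hat w^\varepsilon\phi\rangle-\int\hat w^\varepsilon\,{}^tADw^\varepsilon\cdot D\phi=\langle\mu,w^\varepsilon\phi\rangle.$$
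In the limit, $\int AD\xi\cdot D\phi+\int\xi\phi\,d\mu=0$. Let $\phi$ tend to $T_1(\xi)$ in $H^1_0$, boundedly and quasi-everywhere. We obtain $\xi=0$.

**Second step.** The functions $(\hat w^\varepsilon)^-$ and $e^\varepsilon=(\hat w^\varepsilon-1)^+$ are bounded by $|\xi^\varepsilon|$, so they lie in $H^1_0(\Omega^\varepsilon)$. Using them as test functions gives $\hat w^\varepsilon\ge0$ and $\alpha\|De^\varepsilon\|^2\le\langle\mu,e^\varepsilon\rangle\to0$. Set
$$\omega^\varepsilon=\hat w^\varepsilon-e^\varepsilon,\qquad\nu^\varepsilon=\mu+\operatorname{div}ADe^\varepsilon.$$
Then (2.6) and (5.1) hold, apart from the sign of $\nu^\varepsilon$. For the sign, take $z=\phi T_\eta(e^\varepsilon)/\eta$ with $0\le\phi\in\mathcal D(\Omega)$, and let $\eta\to0$. This yields $\int ADe^\varepsilon\cdot D\phi\le\langle\mu,\phi\rangle$.

**Third step.** The choice $z=\varphi^2T_t(\omega^\varepsilon)$ in (5.1) gives
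$$\alpha\int_{\{\omega^\varepsilon\le t\}}\varphi^2|D\omega^\varepsilon|^2\le t\langle\nu^\varepsilon,\varphi\rangle+2\beta t\,\|\varphi D\omega^\varepsilon\|\,\|D\varphi\|.$$
For $t=1$, Young's inequality gives (5.2). Inserting this bound for $\|\varphi D\omega^\varepsilon\|$ gives (5.2) for every $t$. ∎

## 6. A priori estimates

In this section $R$ is associated with $(A,U,\mu)$. We take $f\ge0$ measurable, assume that $u=Rf$ is finite a.e., and set $u_m=R(T_mf)$.

**Lemma 6.1.** *If $0\le b\le f$ and $b=0$ on $\{u>\delta\}$, then $Rb\le\delta$.*

*Proof.* The function $\rho=R(T_mb)$ satisfies $\rho\le u$, so $b\,G_\delta(\rho)=0$ a.e. Testing its equation with $G_\delta(\rho)$ gives $G_\delta(\rho)=0$. Let $m\to\infty$. ∎

In the rest of the section, $\mu$ is a bounded measure in $H^{-1}(\Omega)$, possibly zero. Hence $H^1_0(U)\cap L^\infty\subset X$. The constants do not depend on $U$, $\mu$ or $f$.

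**Lemma 6.2.** *One has $T_n(u)\in H^1_{\rm loc}(U)$ for all $n$, which defines $Du$ a.e. in $U$. The function $f$ is finite a.e. in $U$ and vanishes a.e. in $U\cap\{u=0\}$. For $\varphi\in H^1_0(U)\cap L^\infty$,*
$$\int_{\{u>0\}}\varphi^2\Big(\frac fu+\frac{|Du|^2}{u^2}\Big)\le C\|\varphi\|_X^2.\tag{6.1}$$
*Moreover $\varphi T_n(u_m)\rightharpoonup\varphi T_n(u)$ in $H^1_0(U)$, and*
$$\|\varphi DT_n(u)\|+\|D(\varphi T_n(u))\|\le Cn\|\varphi\|_X.\tag{6.2}$$

*Proof.* Test the equation of $u_m$ with $\varphi^2/(u_m+\eta)$, where $\eta>0$. Young's inequality gives
$$\int\frac{\varphi^2T_mf}{u_m+\eta}+\frac\alpha2\int\frac{\varphi^2|Du_m|^2}{(u_m+\eta)^2}\le\frac{2\beta^2}\alpha\|D\varphi\|^2+\int\varphi^2d\mu.$$
Thus (6.2) holds for $u_m$. Since $u_m\uparrow u$, the weak convergence follows, and also $T_n(u_m)\rightharpoonup T_n(u)$ in $H^1_{\rm loc}(U)$. Now use Fatou's lemma in the first term, and weak lower semicontinuity for $\log(T_n(u_m)+\eta)$ in the second. Then let $n\to\infty$ and $\eta\to0$. ∎

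The same test function, used in (2.7) and (5.1), gives
$$\int_{\{w^\varepsilon>0\}}\varphi^2\frac{|Dw^\varepsilon|^2}{(w^\varepsilon)^2}+\int_{\{\omega^\varepsilon>0\}}\varphi^2\frac{|D\omega^\varepsilon|^2}{(\omega^\varepsilon)^2}\le C\|D\varphi\|^2\qquad\forall\varphi\in H^1_0(\Omega^\varepsilon)\cap L^\infty.\tag{6.3}$$

**Lemma 6.3.** *Assume that $f$ is integrable on $\{u>k\}$ for every $k>0$.*

*(i) For $0<k<n$, and also for $k=0$ if $f\in L^1$, one has $S_{k,n}(u)\in X$ and*
$$\|S_{k,n}(u)\|_X^2\le Cn\int_{\{u>k\}}f.\tag{6.4}$$
*If $f\le h\in L^r$ on $\{u>k\}$, then $G_k(u_m)\rightharpoonup G_k(u)$ in $X$ and $\|G_k(u)\|_X\le C\|h\|_r$.*

*(ii) Assume that $\mu=0$ or that $u$ is bounded. Let $z\in H^1_0(U)\cap L^\infty$ satisfy $z=0$ on $\{u\le k\}$ and $Dz=0$ on $\{u\ge n\}$, for some $0<k<n$. Then*
$$\int ADu\cdot Dz+\langle\mu,uz\rangle=\int fz.\tag{6.5}$$

*(iii) Let $\mu=0$ and $\Psi\in\mathcal L$. Then $\Psi(u)\in H^1_0(\Omega)$ if and only if $\int f\Phi(u)<\infty$. In that case $\Psi(u)\in H^1_0(U)$ and*
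$$\int AD\Psi(u)\cdot D\Psi(u)=\int f\,\Phi(u).\tag{6.6}$$

*Proof.* (i) Test the equation of $u_m$ with $S_{k,n}(u_m)$ or $G_k(u_m)$. Use $\{u_m>k\}\subset\{u>k\}$ and, for $G_k$, Sobolev's inequality.

(ii) Test the equation of $u_m$ with $z$, and set $\varphi=\frac2kS_{k/2,k}(u)$. Almost everywhere on $\{Dz\ne0\}$ we have $\varphi=1$ and $u_m\le u<n$. On this set $Du_m=\varphi DT_n(u_m)$, which converges weakly in $L^2$ to $\varphi DT_n(u)$ by Lemma 6.2. If $u$ is bounded, the same lemma gives $u_mz\rightharpoonup uz$ in $H^1_0(U)$. The right-hand side converges by dominated convergence.

(iii) Let $\psi_j=\psi\chi_{]1/j,j[}$. Take $z=\Phi_j(u)$ in (6.5) and let $j\to\infty$. We get
$$\int\psi(u)^2ADu\cdot Du=\int f\Phi(u)\quad\text{in }[0,\infty].$$
If this number is finite, $\Psi_j(u)$ is a Cauchy sequence in $H^1_0(U)$ with limit $\Psi(u)$. Conversely, if $\Psi(u)\in H^1_0(\Omega)$, its gradient is $\psi(u)Du$ a.e. in $U$, so the number is finite. ∎

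The next lemma is the main tool for the corrector.

**Lemma 6.4.** *Let $\Psi\in\mathcal L_c$, with $\psi$ supported in $[k,n]$. Let $u=Rf$ and $y=Rg$ both satisfy the assumption of Lemma 6.3. Suppose that, for some $\delta\le1$ and $b_1,b_2\ge0$,*
$$|f-g|\le b_1+b_2\ \text{ in }U,\qquad Rb_1\le\delta,\qquad\|b_2\|_1\le\delta^2.$$
*Then*
$$\|D(\Psi(u)-\Psi(y))\|^2\le C_\Psi\,\delta\Big(1+\int_{\{u>k/2\}}f+\int_{\{y>k/2\}}g\Big).\tag{6.7}$$

*Proof.* By comparing $u$ and $y$ with $R(\min(f,g))$, we may assume $g\le f$. After decreasing $b_1$ and $b_2$, we may also assume $f=g+b_1+b_2$. Then
$$u=y+\rho+\tau,\qquad\rho=Rb_1\le\delta,\qquad\tau=Rb_2.$$
Set $M=\int_{\{u>k/2\}}f$, $\varphi_1=T_\delta(\tau)/\delta$ and $\varphi_2=\frac2kS_{k/2,k}(u)$. By (6.4), $\|\varphi_1\|_X^2\le C\delta$ and $\|\varphi_2\|_X^2\le CM$.

On $\{\tau\ge\delta\}$ we have $\varphi_1=1$. Hence (6.2), applied to $u$ and $y$, gives
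$$\int_{\{\tau\ge\delta\}}|D\Psi(u)|^2+|D\Psi(y)|^2\le C\delta.$$

On $\{\tau<\delta\}$ we have $0\le u-y\le2\delta$. Both $\psi(u)$ and $\psi(y)$ vanish there unless $k\le u\le n+2$, in which case $\varphi_2=1$. So on this set
$$|\psi(u)Du-\psi(y)Dy|\le C\big(\delta\varphi_2|DT_{n+3}(u)|+\varphi_2|D\rho|+|DT_\delta(\tau)|\big).$$
By (6.2) for $u$ and for $\rho=T_\delta(\rho)$, the first two terms have squared $L^2$ norms at most $C\delta^2M$. By (6.4), the third has squared norm at most $C\delta^3$. ∎

## 7. Proof of the Homogenization Theorem

**First step: compactness.** For $\delta,m>0$, write
$$u^\varepsilon=R^\varepsilon(f^\varepsilon\chi_{\{u^\varepsilon\le\delta\}})+R^\varepsilon(T_m(f^\varepsilon)\chi_{\{u^\varepsilon>\delta\}})+R^\varepsilon(G_m(f^\varepsilon)\chi_{\{u^\varepsilon>\delta\}}).$$
The first term is at most $\delta$, by Lemma 6.1. The second is bounded in $H^1_0(\Omega)$. The third has $L^1$ norm at most $C\|G_m(h_\delta)\|_1$, which tends to zero as $m\to\infty$.

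Hence $u^\varepsilon$ is totally bounded in $L^1(\Omega)$. A subsequence converges in $L^1$ and a.e. to some $u^0$, and then $f^\varepsilon\to f^0$ a.e. with values in $[0,\infty]$.

**Second step: the limit equation.** Set $g_\delta^\varepsilon=f^\varepsilon(1-Z_\delta(u^\varepsilon))$. Since $g^\varepsilon_\delta\le h_\delta$, we have $g_\delta^\varepsilon\to g_\delta^0$ in $L^1$.

Let $0\le g\in L^\infty$ and $v^\varepsilon=R^{\varepsilon*}g$. These functions are uniformly bounded and, along a further subsequence, converge a.e. to $v^0$. By (3.1) and Lemma 6.1,
$$0\le\int gu^\varepsilon-\int g_\delta^\varepsilon v^\varepsilon=\int f^\varepsilon Z_\delta(u^\varepsilon)v^\varepsilon\le2\delta\int g.$$
Passing to the limit, with Fatou's lemma for the second assertion, we get
$$0\le\int gu^0-\int g_\delta^0v^0\le2\delta\int g,\qquad0\le\int f^0Z_\delta(u^0)v^0\le2\delta\int g.$$
Thus $|\int gu^0-\int f^0v^0|\le2\delta\int g$ for every $\delta$. By (3.1), $u^0=R^0f^0$.

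**Third step.** The weak convergences follow from the a.e. convergence and from the bounds (6.2) and Lemma 6.3 (i). If $h_k\in L^r$, the convergence in $L^2$ follows from $u^\varepsilon=T_k(u^\varepsilon)+G_k(u^\varepsilon)$. ∎

**Proof of Theorem 3.2.** Schauder's theorem in $L^2(\Omega)$ gives $u_j=R(f_j)$ with $f_j=T_j(F(\cdot,u_j))$. We have $f_j\le h_k$ on $\{u_j\ge k\}$, and $f_j\to F(\cdot,u)$ a.e. whenever $u_j\to u$ a.e. The first two steps above therefore apply with the fixed operator $R$, and produce a solution.

Let now $F$ be nonincreasing, and let $u=Rf$ and $\bar u=R\bar f$ be two solutions. Set $b=f\chi_{\{u>\delta\}}\in L^1$ and $z_m=T_1\big((R(T_mb)-R(T_m\bar f))^+\big)$. Testing the difference of the two linear equations with $z_m$ gives
$$\alpha\|Dz_m\|^2\le\int(b-\bar f)^+z_m\longrightarrow\int(b-\bar f)^+\,T_1\big((Rb-\bar u)^+\big).$$
Where $Rb>\bar u$ we have $u>\bar u$, hence $b\le f\le\bar f$. So the limit is zero, and $Rb\le\bar u$. Lemma 6.1 gives $u\le Rb+\delta\le\bar u+\delta$. Let $\delta\to0$ and exchange $u$ and $\bar u$. ∎

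**Proof of Proposition 3.3.** Let $u=Rf$ with $f=F(\cdot,u)$. The required regularity follows from Lemmas 6.2 and 6.3 (i).

For $v\in\mathcal V(U)$ and $y\in H^1_0(U)\cap L^\infty$, density gives
$$\int{}^tADv\cdot Dy=\sum_i\int\hat g_i\cdot D(\hat\varphi_iy)+\int\hat fy.$$
Hence $u_m$ satisfies (3.2) with right-hand side $\int T_m(f)v$. Write $\int u_mv\,d\mu=\langle\mu,vT_k(u_m)\rangle+\int vG_k(u_m)\,d\mu$. The weak convergences of Lemmas 6.2 and 6.3 (i) let us pass to the limit on the left, and monotone convergence applies on the right.

Conversely, let $\mu=0$ and $0\le g\in L^\infty$. Then $v=R^*g$ belongs to $\mathcal V(U)$ with $\hat f=g$, and (3.2) reads $\int gu=\int fR^*g$. This is (3.1). ∎

## 8. Proof of the Corrector Theorem

**First step: comparison of the sources.** Fix $\delta\le1/5$ and $m$. Set $b=T_m(f^0)Z_\delta(u^0)$. By Lemma 6.1 for the limit problem, $R^0b\le2\delta$. By (2.5), the measure of $\Sigma^\varepsilon=\{R^\varepsilon b>3\delta\}$ tends to zero. We have $|f^\varepsilon-T_mf^0|\le b_1+b_2$, where
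$$b_1=f^\varepsilon Z_\delta(u^\varepsilon)+b\chi_{\Omega\setminus\Sigma^\varepsilon},\qquad b_2=m\chi_{\Sigma^\varepsilon}+\big|g_\delta^\varepsilon-T_m(f^0)(1-Z_\delta(u^0))\big|.$$
Applying Lemma 6.1 to $u^\varepsilon$ and to $R^\varepsilon b$, and using the convergence of $g^\varepsilon_\delta$, we obtain
$$R^\varepsilon b_1\le5\delta,\qquad\limsup_\varepsilon\|b_2\|_1\le\|G_m(h_\delta)\|_1.$$
If $h_\delta\in L^q$ with $N/2<q<\infty$, the last bound also holds in $L^q$. Since $|u^\varepsilon-y_m^\varepsilon|\le5\delta+R^\varepsilon b_2$, assertion (iv) follows from (2.4).

**Second step: two properties of $y_m^\varepsilon$.** For fixed $m$, the functions $y_m^\varepsilon$ are uniformly bounded and converge in $L^2$ to $y_m^0\le u^0$. In particular
$$\limsup_\varepsilon\int_{\{y_m^\varepsilon>k/2\}}T_mf^0\le\int_{\{u^0\ge k/2\}}f^0\le\|h_{k/2}\|_1.$$
For $m$ large and then $\varepsilon$ small, Lemma 6.4 applies with $5\delta$ in place of $\delta$. As $\delta$ is arbitrary,
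$$\lim_m\limsup_\varepsilon\|\Psi(u^\varepsilon)-\Psi(y_m^\varepsilon)\|_\varepsilon=0\qquad\forall\Psi\in\mathcal L_c.\tag{8.1}$$
By (6.6), $\|\Psi(y_m^\varepsilon)\|_\varepsilon^2=\int T_m(f^0)\Phi(y_m^\varepsilon)$, whose limit is at most $E^0(\Psi)$. We only need the weaker bound
$$\limsup_\varepsilon\|\Psi(y_m^\varepsilon)\|_\varepsilon^2\le2E^0(\Psi)\qquad\forall m,\ \forall\Psi\in\mathcal L.\tag{8.2}$$

**Third step: proof of (i).** This step uses no property of $y_m^\varepsilon$ other than (8.1) and (8.2). By Fubini's theorem,
$$E^0(\Psi)=\int_0^\infty\psi(t)^2M(t)\,dt,\qquad M(t)=\int_{\{u^0>t\}}f^0,$$
and $M$ is locally bounded on $]0,\infty[$. Given $\eta>0$, we can therefore write $\Psi=\Psi_1+\Psi_2$ with $\Psi_1\in\mathcal L_c$ and $E^0(\Psi_2)\le\eta^2$.

The function $\Phi-\Phi_2$ is continuous, bounded, and zero near $0$. By (2.2) and dominated convergence,
$$\int f^\varepsilon(\Phi-\Phi_2)(u^\varepsilon)\to E^0(\Psi)-E^0(\Psi_2).$$
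Let $L\in[0,\infty]$ be the right-hand side of (4.3). By Lemma 6.3 (iii),
$$\limsup_\varepsilon\|\Psi_2(u^\varepsilon)\|_\varepsilon^2=\limsup_\varepsilon E^\varepsilon(\Psi_2)=L+E^0(\Psi_2).$$
Now write
$$\Psi(u^\varepsilon)-\Psi(y_m^\varepsilon)=\Psi_2(u^\varepsilon)+\big[\Psi_1(u^\varepsilon)-\Psi_1(y_m^\varepsilon)\big]-\Psi_2(y_m^\varepsilon).$$
The bracket is negligible by (8.1), and the last term has norm at most $2\eta$ in the limit by (8.2). The triangle inequality and $\eta\to0$ give (4.3), including the case $L=\infty$.

**Fourth step: proof of (ii) and (iii).** In the three cases of (ii), $f^\varepsilon\Phi(u^\varepsilon)\to f^0\Phi(u^0)$ a.e. For $S_{k,n}$ the sequence is dominated by $nh_k$, and in the third case by $h$. For $G_k$ it is at most $h_kG_k(u^\varepsilon)$, which is equi-integrable because $G_k(u^\varepsilon)$ is bounded in $L^{r'}$. In the strange term framework, Lemma 6.2 for the limit problem gives $F(x,0)=0$ a.e. on $\{u^0=0\}$.

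For (iii), write $T_n=T_k+S_{k,n}$. The contribution of $T_k$ is at most $Ck$ by (6.2), and that of $S_{k,n}$ tends to zero by (i) and (ii). Let $k\to0$. ∎

## 9. Proof of the Explicit Corrector Theorem

We write $\omega=\omega^\varepsilon$. Section 6 now applies to the limit problem as well.

**First step: the linear corrector.** Fix $m$, and set $y=y_m^0$ and $e=y_m^\varepsilon-\omega y\in H^1_0(\Omega^\varepsilon)$. Then $e$ is uniformly bounded and $e\rightharpoonup0$ in $H^1_0(\Omega)$. By (5.1),
$$\int ADe\cdot De=\int T_m(f^0)e-\int\omega ADy\cdot De-\langle\nu^\varepsilon,ye\rangle+\int e\,AD\omega\cdot Dy.$$
Each term on the right tends to zero, so $\|De\|\to0$. For $\Psi\in\mathcal L_c$,
$$|D(\Psi(y_m^\varepsilon)-\Psi(\omega y))|\le C|De|+C|e|\,|Dy_m^\varepsilon|.$$
By (6.2) with $\varphi=e$, we have $\|eDy_m^\varepsilon\|\le C_m\|De\|$. Therefore
$$\Psi(y_m^\varepsilon)-\Psi(\omega y_m^0)\to0\quad\text{in }H^1_0(\Omega)\text{ as }\varepsilon\to0.\tag{9.1}$$

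**Second step: large values of $u^0$.** Let $\zeta$ denote $u^0$ or any $y_m^0$. Testing the equation of $y_m^0$ with $G_j(y_m^0)$, and letting $m\to\infty$ for $u^0$, gives for $j\ge1$
$$\alpha\|DG_j(\zeta)\|^2\le\int h_1G_j(u^0).$$
The right-hand side tends to zero as $j\to\infty$.

Let $\psi$ be bounded and zero outside $[k,n]$, and let $j=2^l\ge\max(2,k)$. Choose a nondecreasing $S_0\in\mathcal L_c$ with $S_0(s)=s$ on $[k,j]$, and set $S=T_j\circ S_0$. Then $S(\zeta)\in H^1_0(\Omega)\cap L^\infty$, and
$$\Psi(\omega T_j(\zeta))=\Psi(\omega S(\zeta))\in H^1_0(\Omega^\varepsilon).$$
The gradient $V_j$ of this function coincides on $\{\zeta<j\}$ with $V=\psi(\omega\zeta)(\omega D\zeta+\zeta D\omega)$.

Set $\varphi_i=2^{1-i}S_{2^{i-1},2^i}(\zeta)$, which equals $1$ on $\{\zeta\ge2^i\}$. On $\{2^i\le\zeta<2^{i+1}\}$ the field $V$ vanishes unless $\omega\le n2^{-i}$. On $\{\zeta\ge j\}$ the field $V_j$ vanishes unless $\omega\le n2^{-l}$. Hence
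$$\|V-V_j\|^2\le C\|DG_j(\zeta)\|^2+C\sum_{i\ge l}4^i\int_{\{\omega\le n2^{-i}\}}\varphi_i^2|D\omega|^2.$$
We apply (5.2) to each term and use $\sum_{i\ge l}2^{i-1}\varphi_i=G_{j/2}(\zeta)$. This gives
$$\|V-V_j\|^2\le C\big(\langle\nu^\varepsilon,G_{j/2}(\zeta)\rangle+\|DG_{j/2}(\zeta)\|^2\big).\tag{9.2}$$
The right-hand side tends to zero as $j\to\infty$, uniformly in $\varepsilon$ and $m$. In particular $\Psi(\omega\zeta)\in H^1_0(\Omega^\varepsilon)$, with gradient $V$.

**Third step: smooth $\Psi$.** Let $\Psi\in\mathcal L_c$ and fix $j$. For every $\delta$,
$$0\le f^0-T_mf^0\le f^0\chi_{\{u^0\le\delta\}}+G_m(h_\delta).$$
Lemmas 6.1 and 6.4 for the limit problem therefore give $S_0(y_m^0)\to S_0(u^0)$ in $H^1_0(\Omega)$. So $d_m=|S(y_m^0)-S(u^0)|$ tends to zero in $H^1_0(\Omega)$, and $0\le d_m\le j$. Moreover
$$\big|D\big(\Psi(\omega S(y_m^0))-\Psi(\omega S(u^0))\big)\big|\le C_j\big(|Dd_m|+d_m|DS(u^0)|+d_m|D\omega|\big).$$
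The right-hand side tends to zero in $L^2$ as $m\to\infty$, uniformly in $\varepsilon$. For its last term we use (5.2) with $t=1$ and $\varphi=d_m/j$.

Together with (9.2), this shows that $\Psi(\omega y_m^0)-\Psi(\omega u^0)\to0$ in $H^1_0$ as $m\to\infty$, uniformly in $\varepsilon$. By (8.1) and (9.1),
$$\Psi(u^\varepsilon)-\Psi(\omega u^0)\to0\quad\text{in }H^1_0(\Omega)\qquad\forall\Psi\in\mathcal L_c.\tag{9.3}$$

**Fourth step: proof of (4.4) and (4.5).** Given $\eta>0$, choose $\Psi_1,\Psi_3\in\mathcal L_c$, with derivatives supported in $[k/2,n+1]$, such that
$$|\chi_{]k,n[}-\psi_1|\le\psi_3,\qquad\int\psi_3^2\le\eta.$$
For $Y=u^\varepsilon$ and for $Y=\omega u^0$ we have $\|(S_{k,n}-\Psi_1)(Y)\|_\varepsilon\le\|\Psi_3(Y)\|_\varepsilon$. By (6.6), $\|\Psi_3(u^\varepsilon)\|_\varepsilon^2\le\eta\|h_{k/2}\|_1$. By (9.3), the same bound holds in the limit for $\Psi_3(\omega u^0)$. Applying (9.3) to $\Psi_1$ and letting $\eta\to0$ proves (4.4).

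Now write $T_n=T_k+S_{k,n}$, and let $e$ denote the difference in (4.4). By (6.3) and dominated convergence,
$$\|D(\varphi w^\varepsilon e)\|\le C\|De\|+\|eD\varphi\|\to0.$$
By (6.2), $\|D(\varphi w^\varepsilon T_k(u^\varepsilon))\|\le Ck$. Finally, for $0<k'<k$, on the set where $\omega u^0>0$,
$$|DS_{k',k}(\omega u^0)|\le k\Big(\frac{|Du^0|}{u^0}+\frac{|D\omega|}\omega\Big).$$
Use (6.1) for $u^0$ and (6.3), both with the weight $\varphi w^\varepsilon$, and let $k'\to0$. We find that $\varphi w^\varepsilon T_k(\omega u^0)$ belongs to $H^1_0$ with norm at most $Ck$. Letting $k\to0$ proves (4.5).

Since $G_n$ is admissible, we also have $\alpha\limsup_\varepsilon\|DG_n(u^\varepsilon)\|^2\le E^0(G_n)$, which tends to zero as $n\to\infty$.

**Fifth step: bounded $u^0$.** By (9.3) and the third step of Section 8, it remains to prove (8.2) with $Y=\omega u^0$ in place of $y_m^\varepsilon$. Write $u=u^0$, assume $E^0(\Psi)<\infty$, and set $\psi_k=\psi\chi_{]k,\infty[}$.

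Use (6.5) with $z=\Phi_k(u)$ and with $z=\int_0^u\Phi_k\le\|u\|_\infty\Phi(u)$, and let $k\to0$. We find that $\psi(u)Du$ and $\Phi(u)Du$ belong to $L^2$. Hence $u\Phi_k(u)\to u\Phi(u)$ in $H^1_0(\Omega)$, and
$$\langle\mu,u\Phi(u)\rangle\le E^0(\Psi).$$

Take now $z=\Phi_k(Y)\in H^1_0(\Omega^\varepsilon)\cap L^\infty$. It satisfies $0\le z\le\Phi(u)$ and vanishes on $\{u\le k\}$. Thus $uz=(k+G_k(u))z\in H^1_0(\Omega^\varepsilon)$, and
$$\|\Psi_k(Y)\|_\varepsilon^2=\int ADu\cdot D(\omega z)+\int AD\omega\cdot D(uz)-\int z\,(A+{}^tA)Du\cdot D\omega.$$
By (6.5), the first integral is at most $E^0(\Psi)$. By (5.1), the second is at most $\langle\nu^\varepsilon,u\Phi(u)\rangle$. Letting $k\to0$, we get $\Psi(Y)\in H^1_0(\Omega^\varepsilon)$ and
$$\|\Psi(Y)\|_\varepsilon^2\le E^0(\Psi)+\langle\nu^\varepsilon,u\Phi(u)\rangle-\int\Phi(Y)(A+{}^tA)Du\cdot D\omega.$$
The last integral tends to zero, since $\Phi(Y)Du\to\Phi(u)Du$ strongly and $D\omega\rightharpoonup0$ weakly in $L^2$. Therefore
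$$\limsup_\varepsilon\|\Psi(\omega^\varepsilon u^0)\|_\varepsilon^2\le2E^0(\Psi).\tag{9.4}$$
This proves (4.6). ∎

## 10. Proof of the sharp exponents

Here $\Psi(s)=s^p$ and $\Phi(s)=c_ps^{2p-1}$. We write $E^\varepsilon=E^\varepsilon(\Psi)$ and $\kappa_0=(\gamma+1-2p)/p$.

**First step: (a) and (b).** By Lemma 6.1, $u^\varepsilon\le1+R^\varepsilon h_1$, so $u^\varepsilon$ is uniformly bounded. Consequently
$$f^\varepsilon\Phi(u^\varepsilon)\le C(u^\varepsilon)^{2p-1-\gamma}\quad\text{on }\{u^\varepsilon>0\}.$$
Theorem 4.2 (ii) gives (a) and (b). In cases (b) and (c), the convergence in $H^1_0$ follows from admissibility and (4.6).

**Second step: a comparison function in the model example.** Fix $0<\kappa<2$, and choose $a\in]\frac12,1]$ with $a\kappa<1$. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $v^\varepsilon=\min(w^\varepsilon,d)^a$. We claim that
$$v^\varepsilon\in H^1_0(\Omega^\varepsilon),\qquad\|Dv^\varepsilon\|\le C,\qquad\int_{\Omega^\varepsilon}(v^\varepsilon)^{-\kappa}\le C.\tag{10.1}$$

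Since $\Omega$ is Lipschitz, $d^{-b}\in L^1(\Omega)$ for every $b<1$. So $Dd^a\in L^2$ and $d^{-a\kappa}\in L^1$.

On each annulus, the coarea formula gives
$$\int|D(w^\varepsilon)^a|^2=\frac{a^2}{2a-1}\int|Dw^\varepsilon|^2\le C\varepsilon^N.$$
Moreover $w^\varepsilon$ is a concave function of $|x-x_i|$ there, so $w^\varepsilon\ge(|x-x_i|-r^\varepsilon)/(\varepsilon-r^\varepsilon)$. Hence the integral of $(w^\varepsilon)^{-a\kappa}$ over the annulus is at most $C\varepsilon^N$.

Summing over the $O(\varepsilon^{-N})$ annuli proves the two bounds. Since $v^\varepsilon$ is continuous and vanishes on $\partial\Omega^\varepsilon$, this proves (10.1).

**Third step: (c).** The condition $p>\frac{\gamma+1}4$ means $\kappa_0<2$. Choose $\kappa$ with $\max(\kappa_0,0)<\kappa<2$. For $\delta\le1$ and $\eta>0$, split $\{0<u^\varepsilon\le\delta\}$ according to whether $(u^\varepsilon)^p\le\eta v^\varepsilon$ or not. Using (6.1) on the first part and $F\le Cs^{-\gamma}$ on the second, we get
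$$\int_{\{u^\varepsilon\le\delta\}}f^\varepsilon(u^\varepsilon)^{2p-1}\le\eta^2\int_{\{u^\varepsilon>0\}}\frac{f^\varepsilon(v^\varepsilon)^2}{u^\varepsilon}+C\delta^{p(\kappa-\kappa_0)}\eta^{-\kappa}\int_{\Omega^\varepsilon}(v^\varepsilon)^{-\kappa}\le C\eta^2+C\delta^{p(\kappa-\kappa_0)}\eta^{-\kappa}.$$
So the left-hand side tends to zero with $\delta$, uniformly in $\varepsilon$. For fixed $\delta$, the integral $\int g_\delta^\varepsilon\Phi(u^\varepsilon)$ converges by dominated convergence. Hence $E^\varepsilon\to E^0<\infty$.

**Fourth step: (a′) and (c′).** From now on $A^\varepsilon=I$ and $F=\chi_Bs^{-\gamma}$. Set $\varphi=(u^\varepsilon)^p$. By Lemma 6.2, $\varphi>0$ a.e. in $B\cap\Omega^\varepsilon$. By Lemma 6.3 (iii),
$$\|\varphi\|_\varepsilon^2=E^\varepsilon=c_p\int_{B\cap\Omega^\varepsilon}\varphi^{-\kappa_0},\tag{10.2}$$
and $\varphi\in H^1_0(\Omega^\varepsilon)$ when this number is finite.

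For (a′), remove the closed balls of radius $\varepsilon/4$ centred at the points of $\varepsilon\mathbb Z^N$. Poincaré's inequality $\|y\|\le C\varepsilon\|Dy\|$ on $H^1_0(\Omega^\varepsilon)$ gives $R^0=0$, hence $u^0=0$. But $\kappa_0=0$, so $E^\varepsilon=c_p|B\cap\Omega^\varepsilon|$, which has a positive limit.

For (c′), we have $\kappa_0\ge2$. For small $\varepsilon$, the ball $B$ contains one of the annuli; call it $\mathcal A$, and let $\ell(x)$ be the distance to its hole. If (10.2) were finite, then $\varphi^{-1}\in L^2(\mathcal A)$, and $\varphi/\ell\in L^2(\mathcal A)$ by Hardy's inequality. This would give $1/\ell\in L^1(\mathcal A)$, which is false.

**Fifth step: (b′).** Let $Q^\varepsilon\subset B$ be the closed cube of side $\varepsilon$ concentric with $B$. Divide it into equal cubes of side $\ell=\varepsilon/\lceil e^{1/\varepsilon}\rceil$. The holes are the closed balls of radius $\ell/4$ concentric with these small cubes.

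Let $1-w^\varepsilon$ be the capacitary potential in $\Omega$ of the union of the holes. It is bounded by the potential of $Q^\varepsilon$, and its energy is at most the capacity of $Q^\varepsilon$. As $N\ge2$, we get $w^\varepsilon\to1$ strongly in $H^1(\Omega)$ and a.e. Thus (2.6) and (2.7) hold with $\mu^\varepsilon=\mu=0$.

Let $p<\frac{\gamma+1}2$, so that $\kappa_0>0$, and set $t=\kappa_0/(2+\kappa_0)$. If $E^\varepsilon$ is finite, Poincaré's inequality in each small cube gives $\int_{Q^\varepsilon}\varphi^2\le C\ell^2E^\varepsilon$. By Hölder's inequality and (10.2),
$$\frac{\varepsilon^N}2\le|Q^\varepsilon\cap\Omega^\varepsilon|\le\Big(\int_{Q^\varepsilon}\varphi^2\Big)^t\Big(\int_{B\cap\Omega^\varepsilon}\varphi^{-\kappa_0}\Big)^{1-t}\le C\ell^{2t}E^\varepsilon.$$
Hence $E^\varepsilon\ge c\,\varepsilon^Ne^{2t/\varepsilon}\to\infty$.

Finally, in (b′) and (c′) the measure $\mu$ is a constant and $f^0>0$ on $B$. By the strong maximum principle, $u^0\ge R^0(T_1f^0)$ is bounded below on $B$ by a positive constant. So $E^0<\infty$, and (9.4) bounds $(w^\varepsilon u^0)^p$ in $H^1_0(\Omega)$. ∎
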